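\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\Kil}{\mathsf{K}}
\newcommand{\supp}{\operatorname{supp}}

\begin{document}
\title{\textsc{Crease singularities of generic vacuum horizons}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent The singularities of a black hole horizon that is smooth at late times are determined for generic solutions of the vacuum Einstein equations. Earlier classifications perturb a wave front, a generating function or a model flow, and leave open whether perturbations of the metric give the same answer. We settle this in spacetime dimensions four to seven, for data with no Killing field inside the hole. In four dimensions the generic singularities are creases, corners, quadruple points, swallowtail lines, and transversal crossings of a swallowtail line with a smooth sheet. The unfoldings consist of exact vacuum solutions, all with the same exterior at late times. The main step shows that gravitational waves can change any finite jet of the time delay along any finite set of generators, provided the tidal curvature is not identically zero on any of them. We also obtain a flow that transports the crease set between isolated bifurcations.
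\end{abstract}

\section{Introduction}
In \cite{cot}, Cotsakis proposed to treat the crease set of a horizon, the set of points where several generators enter it, as a bifurcation problem. He modelled creases by the steady states of a planar quadratic `crease flow'. From its three-parameter versal unfoldings he obtained a list of allowed singularities, consisting of swallowtails and certain Whitney umbrellas. The unfolding parameters are not related there to the spacetime metric. Indeed, that paper objects to the customary assumption that stability under perturbations of a wave front is the same as stability under perturbations of the metric.

In this paper we remove the need for that assumption. We construct unfoldings whose members are exact solutions of the vacuum equations, and use them to classify the singularities of a generic vacuum horizon.

Previous work on this problem goes back to the study of wave front singularities by Friedrich and Stewart \cite{fs}, and by Low \cite{low}, who perturbs the front in a fixed spacetime. Siino and Koike \cite{sk} found six types of points on a four-dimensional horizon, assuming that a function describing it is generic. The underlying list of singularities of minimum functions is due to Bryzgalova \cite{bry}. Gadioux and Reall \cite{gr} proved general structure theorems, gave further arguments for the six types, and described their perestroikas (see also \cite{ghr}). They stressed that it is unclear whether the genericity assumed in \cite{sk} is genericity of the metric. The recent treatment \cite{mr} again rests on the stability of Legendrian maps. For Riemannian cut loci, Buchner \cite{bu} did prove genericity with respect to the metric, but with no field equation imposed. Thus the normal forms are known, and the issue is whether generic solutions of Einstein's equations obey them.

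There are three difficulties.
\begin{enumerate}
\item An event horizon depends on the entire future, so a perturbation may move it in an uncontrolled way.
\item A vacuum metric cannot be changed in a small spacetime region only, which is how transversality is usually proved.
\item The field equations constrain the front. By the Raychaudhuri equation, for example, vacuum perturbations cannot focus a shear-free congruence to first order.
\end{enumerate}
We meet the first by changing late-time data only inside the hole and evolving to the past. A duality argument turns the second into a question about the retarded field of a null multipole. The third is overcome by showing that in the presence of shear this field always has a tail.

In the next Section we set up the problem and state the main theorem. Section 3 treats the nondegeneracy conditions and gives a criterion for their typicality. In Section 4 we construct the vacuum unfoldings, and in Section 5 we complete the classification. Section 6 describes the evolution of the crease set, and the last Section discusses the scope of the results.

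\section{The crease problem}
Let $(M,g)$ be the maximal globally hyperbolic development of smooth vacuum data $D_0$ on $\Sigma$. We write $d=\dim M\geq4$ and $n=d-2$. Let $\Omega\subset\Sigma$ be the interior of a closed connected domain $\overline\Omega$ with smooth compact boundary $S$. For $p\in I^-(\Sigma)$ we consider the compact sets $\Sigma(p)=J^+(p)\cap\Sigma$ and $Y(p)=\Sigma(p)\cap S$, and put
\begin{equation}
\cB=\{p:\Sigma(p)\subset\overline\Omega\},\qquad
\cB^\circ=\{p:\Sigma(p)\subset\Omega\},\qquad
\cH=\cB\setminus\cB^\circ .
\end{equation}

The case of interest is that of a black hole which is smooth at late times in the sense of \cite{gr}, with $\Sigma$ a late Cauchy surface and $\overline\Omega$ its intersection with the hole. Then $\cB$ and $\cH$ are the black hole region and the event horizon to the past of $\Sigma$, and $\cH$ contains the whole crease set. The part of $I^-(\mathcal I^+)$ to the future of $\Sigma$ lies in the domain of dependence of $\Sigma\setminus\overline\Omega$. So if the data are changed only in $\Omega$, this region is unchanged, and \emph{$S$ remains a section of the true event horizon}. Physically, one changes the radiation that has fallen into the hole.

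Let $K\subset I^-(\Sigma)$ be compact. By Cauchy stability \cite{he}, the developments of data near $D_0$ are realized, in wave gauge relative to $g$, as metrics near $g$ on a fixed neighbourhood of $J^+(K)\cap J^-(\Sigma)$. Here `near' refers to the $C^l$ topology on compact sets, with $l$ large. By the limit curve theorem, the relation `$p\in\cH$ and $y\in Y(p)$' is closed in $(g,p,y)$.

We now describe $\cH$ by a generating function. Fix collar coordinates $(y,z)\in S\times(-\epsilon,\epsilon)$ on $\Sigma$, with $z>0$ in $\Omega$. Let $p\in\cH$ and $y\in Y(p)$. No timelike curve joins $p$ to $\Sigma\setminus\Omega$, so $p$ lies on the outgoing null geodesic $\gamma_y$ normal to $S$ at $y$. We call the segment from $p$ to $y$ a generator. Beyond $y$ the geodesic stays for a while on $\partial J^+(\overline\Omega)$, and hence outside $I^+(p)$. Thus $y$ precedes the null cut point of $p$. It follows that the generator is the only causal geodesic from $p$ to $y$, and has no point conjugate to $p$ \cite[Ch.~9]{bee}.

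Consequently the world function $\sigma=\frac12\int_0^1g(\dot\gamma,\dot\gamma)$ of the neighbouring geodesics is smooth in the endpoints and the metric. By limit curves, nearby endpoints are causally related exactly when $\sigma\leq0$. Since $\partial_z\sigma=g(\dot\gamma,\partial_z)<0$, we can solve $\sigma=0$ for $z$. For $p'$ near $p$ we obtain
\begin{equation}
\Sigma(p')=\{z\geq F(p',y)\}\quad\text{near }Y(p),
\end{equation}
with $F$ smooth, while the rest of $\Sigma(p')$ lies in $\Omega$. Hence $p'\in\cB$ if and only if $F(p',\cdot)\geq0$, and the generators through $p'$ correspond to the zeros of this function. Because $\sigma$ is stationary with respect to the path, a variation $h$ of the metric produces the time delay
\begin{equation}\label{delay}
\delta_hF(p,y)=c(p,y)\int_0^1h(\dot\gamma,\dot\gamma),\qquad c>0 ,
\end{equation}
where $c$ is smooth and $\gamma$ is the null geodesic from $p$ to $(y,F(p,y))$.

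Suppose that $Y(p)=\{y_1,\dots,y_m\}$, and that $F(p,\cdot)$ has a critical point of type $A_{k_i}$ at $y_i$. Each $k_i$ is odd, since $y_i$ is a minimum. By the splitting lemma and the versality theorem \cite{agv}, there are coordinates $w$ near $y_i$, depending on $p'$, in which
\begin{equation}\label{nf}
F(p',w)=w_1^{k_i+1}+\sum_{j=0}^{k_i-1}a_{ij}(p')w_1^j+w_2^2+\dots+w_n^2,\qquad a_{ij}(p)=0 .
\end{equation}
We call $p$ \emph{normal}, of type $A_{k_1}\cdots A_{k_m}$, if all the differentials $da_{ij}(p)$ are linearly independent. Then $\sum k_i\leq d$, the $a_{ij}$ are part of a coordinate system on $M$, and near $p$
\begin{equation}\label{model}
\cB=\Big\{w^{k_i+1}+\sum_{j<k_i}a_{ij}w^j\geq0\ \text{ for all }w\in\mathbb R\text{ and }i=1,\dots,m\Big\}.
\end{equation}

Parametrize $\gamma_y$ affinely, with $\gamma_y(0)=y$ and unit energy relative to $\Sigma$. For small $s>0$, the set $\Sigma(\gamma_y(-s))$ is a small, nearly round ball that touches $S$ nondegenerately and only at $y$. So there is $s_0>0$, uniform for nearby metrics, such that the points $\gamma_y(-s)$ with $0<s<s_0$ form an open subset of $\cH$ consisting of normal points of type $A_1$. We call it the \emph{collar} of $\cH$.

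A KID on $\Omega$ is a nonzero element of the kernel of the adjoint linearized constraint operator, that is, Cauchy data for a Killing field. The absence of KIDs is a standard genericity condition \cite{bcs}. Let $\cV$ be the set of smooth vacuum data that equal $D_0$ outside $\Omega$ and have no KIDs on $\Omega$, with the topology of $C^\infty$ convergence on compact sets. For $D\in\cV$, let $\cH_D$ be the horizon in the maximal development of $D$.

\begin{theorem}\label{main}
Let $4\leq d\leq7$, and suppose that $D_0$ has no KIDs on $\Omega$.
\begin{enumerate}
\item[(i)] For each compact $K\subset I^-(\Sigma)$, the data $D$ for which every point of $\cH_D\cap K$ is normal form an open and dense subset of a neighbourhood of $D_0$ in $\cV$.
\item[(ii)] For a residual, and hence dense, set of $D\in\cV$, every point of $\cH_D$ is normal.
\end{enumerate}
\end{theorem}

The new aspects of this statement, compared with \cite{cot,sk,gr,mr}, are the following.
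\begin{enumerate}
\item Genericity refers to solutions of the vacuum equations. No stability property of the front is assumed.
\item The horizon being classified is the event horizon of the perturbed spacetime. No stability theorem for the final black hole is needed.
\item The unperturbed horizon may be arbitrarily degenerate. For instance, infinitely many generators may meet at one point.
\item The result covers the whole crease set, in dimensions up to seven.
\end{enumerate}

\section{The nondegeneracy conditions}
The field equations play no role in this Section. We first check that normality is an open condition.

\begin{lemma}\label{open}
If $p\in\cH$ is normal, then for every metric near $g$ all horizon points near $p$ are normal.
\end{lemma}
\begin{proof}
Near $y_i$, eliminate $w_2,\dots,w_n$ by solving $\partial_{w_2}F=\dots=\partial_{w_n}F=0$. This leaves a function $f_i(p',w)$ of one variable $w$, with $\partial_w^{k_i+1}f_i>0$, which depends continuously on the metric. Normality says that the map sending $v\in T_pM$ to the $(k_i-1)$-jets of the functions $\partial_vf_i$ at their zeros is onto. This does not depend on the choice of $w$, since a $p'$-dependent change of $w$ alters $\partial_vf_i$ by a multiple of $\partial_wf_i=O(w^{k_i})$.

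Take a nearby metric and a nearby point $p'$ of its horizon. The generators through $p'$ correspond to zeros $w_{ie}$ of the perturbed $f_i(p',\cdot)$, with multiplicities $k_{ie}+1$. Rolle's theorem gives $L_i:=\sum_ek_{ie}\leq k_i$. The $(k_{ie}-1)$-jets of $\partial_vf_i$ at the $w_{ie}$ are equivalent to its $L_i$ Newton divided differences, with the node $w_{ie}$ repeated $k_{ie}$ times. These are close to the first $L_i$ Taylor coefficients of the unperturbed $\partial_vf_i$. So they are linearly independent functionals of $v$, jointly in $i$, and $p'$ is normal.
\end{proof}

In particular, the set $K_*$ of non-normal points of $\cH\cap K$ is compact.

Let $\cE$ be a linear space of smooth variations of the metric. We call $\cE$ \emph{complete at} $p\in\cH$ if, for every $N$ and all distinct $y_1,\dots,y_m\in Y(p)$, the map
\begin{equation}\label{jets}
\cE\ni h\longmapsto\big(j^N_{y_i}\,\delta_hF(p,\cdot)\big)_{i=1}^m
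\end{equation}
onto $N$-jets is surjective.

\begin{lemma}\label{trans}
Let $d\leq7$, and let $\cE$ be complete at each point of $K_*$. There are finitely many $h_j\in\cE$ with the following property. Let $g_\mu$ be a family of smooth metrics, jointly $C^l$ in $\mu$ and the point with $l$ large, such that $g_0=g$ and $\partial_{\mu_j}g_\mu|_0=h_j$. Then for almost all small $\mu$, every horizon point of $g_\mu$ in $K$ is normal.
\end{lemma}
\begin{proof}
Put $N=d+1$. The set $\mathcal C$ of tuples $(p,y_0,\dots,y_d)$ with $p\in K_*$ and $y_i\in Y(p)$, repetitions allowed, is compact. For each tuple, choose a finite-dimensional subspace of $\cE$ that maps onto the jets of order $n(d+1)(N+1)$ at the distinct points among the $y_i$.

We claim that the corresponding space of functions $\delta_hF$, and any small perturbation of it, maps onto the $N$-jets at the distinct points of every nearby tuple. To see this, let $e\leq d+1$ distinct points cluster at $y_i$. In each of the $n$ coordinates take as nodes the coordinates of these points, each repeated $N+1$ times. The tensor-product divided differences at these nodes determine the Hermite interpolant, and hence the $N$-jets at the $e$ points. As the cluster shrinks they converge to distinct Taylor coefficients at $y_i$, of order less than $ne(N+1)$. They can therefore be prescribed freely, in all clusters at once, which proves the claim.

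Cover $\mathcal C$ by finitely many such neighbourhoods, and let the $h_j$ span the chosen subspaces. By Lemma \ref{open}, for small $\mu$ any non-normal horizon point in $K$, together with any $d+1$ of its zeros, gives a tuple close to $\mathcal C$. Thus for $m\leq d+1$ the map
\[
\Psi_m(\mu,p,y_1,\dots,y_m)=\big(j^N_{y_i}F_\mu(p,\cdot)\big)_i\in J^N(S,\mathbb R)^m
\]
is a submersion on an open set containing all configurations in which $\mu$ is small, $p\in K$ is non-normal, and the $y_i$ are distinct zeros.

At a zero of a nonnegative function the gradient vanishes, and so does the cubic term on the kernel of the Hessian. The $N$-jet therefore lies in one of the following submanifolds:
\begin{enumerate}
\item type $A_k$ with $k\leq d$, of codimension $n+k$;
\item corank one and more degenerate than $A_d$, of codimension $n+d+1$;
\item corank $e\geq2$ with vanishing cubic term on the kernel, of codimension $n+1+\binom{e+1}2+\binom{e+2}3\geq n+8$.
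\end{enumerate}
By parametric transversality \cite{hi}, for almost every $\mu$ the maps $\Psi_m(\mu,\cdot)$ are transverse on the above open sets to all products of these submanifolds. Fix such a small $\mu$, and suppose that $p\in K$ is a non-normal horizon point. The source of $\Psi_m(\mu,\cdot)$ has dimension $d+mn$, and $d\leq7$. So $F_\mu(p,\cdot)$ has at most $d$ zeros, all of the first kind. In the coordinates (\ref{nf}), the equations of the $A_{k_i}$ submanifold pull back to functions whose differentials span the same space as $dw_1,\dots,dw_n$ and the $da_{ij}$. Transversality thus says that the $da_{ij}$ are independent. Hence $p$ is normal, a contradiction.
\end{proof}

\section{The vacuum unfoldings}
We now construct a complete space of vacuum perturbations. Let $Ph_{ab}=\Box h_{ab}+2R_{acbd}h^{cd}$, and let $G_+$ and $G_-$ be its retarded and advanced Green operators, which are transposes of each other \cite{bgp}. For a symmetric tensor $\theta$ write $\check\theta=\theta-\frac1{d-2}(\operatorname{tr}\theta)g$, which inverts the trace reversal. We define
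\begin{equation}
\cE=\{(G_--G_+)\check\theta:\ \theta\in C_c^\infty(\cB^\circ)\text{ symmetric},\ \nabla^a\theta_{ab}=0\}.
\end{equation}
On a Ricci-flat background, the trace and the divergence intertwine $P$ with $\Box$. So each $h\in\cE$ solves the linearized vacuum equations in de Donder gauge. Its support meets $\Sigma$ in a compact subset of $\Omega$.

\begin{theorem}\label{complete}
Let $d\geq4$ and $p\in\cH$. Suppose that on each generator from $p$ the tidal tensor $R(\cdot,\dot\gamma,\cdot,\dot\gamma)$, restricted to $\dot\gamma^\perp$, is not identically zero. Then $\cE$ is complete at $p$.
\end{theorem}

We first show that elements of $\cE$ are tangent to exact solutions, and then prove the theorem in two steps.

\subsection{Exact families}
We use the localized deformation theorem of Corvino and Schoen \cite{cs}, in the form given by Chru\'sciel and Delay \cite[Theorems 3.6, 3.9, 5.9 and Corollary 5.11]{cd}. Let $\Omega'$ be a relatively compact smooth domain on which the smooth vacuum data $D_0$ have no KIDs, and let $\mathsf C$ be the constraint map. For each $l$ there are exponentially weighted Banach spaces $\mathsf X,\mathsf Y$ of fields on $\Omega'$ with these properties:
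\begin{enumerate}
\item the weighted adjoint $A_D$ of the linearization of $\mathsf C$ at $D$ maps $\mathsf X$ boundedly to $C^l$ fields supported in $\overline{\Omega'}$;
\item the map $x\mapsto\mathsf C(D_0+A_{D_0}x)$ from $\mathsf X$ to $\mathsf Y$ has invertible derivative at $0$;
\item if $D$ is smooth and near $D_0$, and $\mathsf C(D)$ has compact support in $\Omega'$, then the small solution of $\mathsf C(D+A_Dx)=0$ gives smooth data on $\Sigma$.
\end{enumerate}

\begin{lemma}\label{exact}
Suppose that $D_0$ has no KIDs on $\Omega$, and fix $K$, $l$ and finitely many $h_j\in\cE$. There is a $C^l$ family of smooth vacuum data $D_\mu$ through $D_0$, equal to $D_0$ outside a compact subset of $\Omega$, whose developments are realized near $J^+(K)\cap J^-(\Sigma)$ by a $C^l$ family $g_\mu$ with $g_0=g$ and $\partial_{\mu_j}g_\mu|_0=h_j$.
\end{lemma}
\begin{proof}
The solutions of the KID equations on a connected open set form a finite-dimensional space, and restriction to an open subset is injective. These spaces therefore stabilize along an exhaustion of $\Omega$. So some $\Omega'\Subset\Omega$ has no KIDs and contains the supports of the linearized data $v_j$ of the $h_j$.

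Put $D=D_0+\sum\mu_jv_j$. The map $(\mu,x)\mapsto\mathsf C(D+A_Dx)$ is smooth, since $\mathsf C$ is polynomial in the data, their derivatives and the inverse metric. Moreover $\mathsf C(D)=O(|\mu|^2)$. The implicit function theorem gives a solution $x(\mu)=O(|\mu|^2)$ depending smoothly on $\mu$, and we set $D_\mu=D+A_Dx(\mu)$.

The wave gauge developments $g'_\mu$ form a family that is as differentiable as we wish, if we start with a larger $l$. The linearized solutions $h_j$ and $\partial_{\mu_j}g'_\mu|_0$ have the same data $v_j$. By uniqueness for the linearized Cauchy problem they differ by $\mathcal L_{X_j}g$, with $X_j=0$ on $\Sigma$. Pulling $g'_\mu$ back by the time-one flow of $\sum\mu_jX_j$ gives $g_\mu$.
\end{proof}

\subsection{The dual problem}
Following the method of Lax and Malgrange for Runge approximation \cite{lax,mal}, we study the distributions that annihilate $\cE$. Write $\Kil\xi=\mathcal L_\xi g$ and $j\xi=(\xi,\nabla\xi)$, and let $\dot R$ be the linearization of $R_{abcd}$. The usual Killing transport identity expresses $\nabla\nabla\xi$ through $\nabla\Kil\xi$ and the curvature contracted with $\xi$. Also $\dot R(\Kil\xi)=\mathcal L_\xi R$. Thus there are a connection $\DD$, a first-order operator $C$ and a bundle map $\mathsf M$ such that
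\begin{equation}\label{prol}
\DD(j\xi)=C\Kil\xi,\qquad \dot R(\Kil\xi)=\mathsf M\,j\xi .
\end{equation}

\begin{lemma}\label{dual}
Let $T$ be a symmetric tensor distribution, with compact support in $\cH\cup S$, that annihilates $\cE$. Put $\psi=G_+\check T$. Let $U$ be a small box about the origin of coordinates $(u,s,x^1,\dots,x^n)$. Suppose that $U^+=U\cap\{u>0\}$ lies in $\cB^\circ$, and that $U^-=U\cap\{u<0\}$ misses $J^+(\supp T)$. Then near the origin there are a distribution $Z$ and an integer $r\geq1$ such that
\begin{equation}\label{notail}
P\psi=\check T,\qquad \DD_1Z=u^rC_1\psi,\qquad u^r\dot R(\psi)=\mathsf MZ ,
\end{equation}
where the subscript $1$ denotes contraction with $\partial/\partial x^1$.
\end{lemma}
\begin{proof}
Let $\theta\in C_c^\infty(U^+)$ be symmetric and divergence-free. The set $J^+(\supp\theta)$ misses $S$, and hence misses $\supp T\subset J^-(S)$. Therefore
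\[
0=\langle T,(G_--G_+)\check\theta\rangle=\langle T,G_-\check\theta\rangle=\langle\psi,\theta\rangle .
\]
By the Hahn--Banach theorem, $\psi|_{U^+}$ lies in the weak closure of $\Kil\mathcal D'(U^+)$. We show next that $\psi=\Kil\xi$ on $U^+$ for a distribution $\xi$ defined on all of $U$.

For each coordinate $\alpha$ choose a bump function $\varphi_\alpha$ of that coordinate with integral one, taking $\varphi_u$ supported in $u>0$. In a frame that is $\DD$-parallel along the $\alpha$-lines, let $\Pi_\alpha$ be averaging against $\varphi_\alpha$, and let $I_\alpha$ take the primitive with zero average. Then $1-\Pi_\alpha=I_\alpha\DD_\alpha$. Let $\Pi$ be the product of the $\Pi_\alpha$ in some order. A telescoping sum gives $1-\Pi=I\DD$, with $I$ built from the $\Pi_\alpha$ and $I_\alpha$. The kernel of $\Pi$ is a smooth parallel transport matrix multiplied by $\prod\varphi_\alpha$. Approximating this matrix by a polynomial, we write $\Pi=\Pi'+\Pi''$, where $\Pi'$ has finite rank and $\Pi''$ has norm less than one on bounded functions. Then $(1-\Pi'')^{-1}$ is the identity plus a smoothing operator of the same kind, and
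\[
1=(1-\Pi'')^{-1}I\DD+(1-\Pi'')^{-1}\Pi' .
\]
All these operators are weakly continuous on both $\mathcal D'(U)$ and $\mathcal D'(U^+)$, and commute with restriction.

Apply this identity to $j\xi$ and use (\ref{prol}). We obtain an operator $A$ with the same continuity and restriction properties, and a finite-dimensional space $W$ of smooth fields on $U$, such that $\xi-A\Kil\xi\in W$ on $U^+$ for every $\xi\in\mathcal D'(U^+)$. Hence $(1-\Kil A)\Kil\xi\in\Kil W$. This condition is weakly closed, so $(1-\Kil A)\psi\in\Kil W$ on $U^+$. That is, $\psi=\Kil\xi$ on $U^+$ for some $\xi\in A\psi+W\subset\mathcal D'(U)$.

Near the origin, $\xi$ is a derivative of a continuous function. Multiplying that function by the Heaviside function of $u$, we may assume that $\xi=0$ on $U^-$. Since also $\psi=0$ on $U^-$, the distribution $\psi-\Kil\xi$ is supported on $u=0$. Some power $u^r$ therefore annihilates both $C(\psi-\Kil\xi)$ and $\dot R(\psi-\Kil\xi)$. As $u$ commutes with $\DD_1$, the distribution $Z=u^rj\xi$ satisfies (\ref{notail}).
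\end{proof}

We shall test (\ref{notail}) at covectors $\eta=\nu\,du+\eta_s\,ds+\zeta_A\,dx^A$ that are not null and have $\zeta_1\neq0$. At such covectors both $P$ and $\DD_1$ are elliptic. Classical pseudodifferential operators preserve classical conormal distributions \cite[\S18.2]{ho}. So if $T$ is microlocally classical conormal there, the same is true of $\psi$ and $Z$, and (\ref{notail}) holds for their full formal symbols.

In both applications, $u=0$ will be a null hypersurface. We take $u$ to solve the eikonal equation and choose the other coordinates so that $\partial_s=-\nabla u$. Then, throughout $U$,
\begin{equation}\label{coords}
g^{uu}=g^{uA}=0,\qquad g^{us}=-1 .
\end{equation}

\subsection{Shear produces a tail}
The equations (\ref{notail}) record that the field of $T$ is pure gauge behind its front. This does happen for a null particle in flat space \cite{tw}. Obstructions of a similar kind, in the form of conservation laws on null hypersurfaces, govern the gluing problem for the wave equation \cite{ar}. We show that shear excludes them here.

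\begin{proof}[Proof of Theorem \ref{complete}]
Suppose that (\ref{jets}) is not onto. Then there are real distributions $\rho_i$ supported at the points $y_i$, not all zero, such that
\[
\langle T,h\rangle=\sum_i\langle\rho_i,\delta_hF(p,\cdot)\rangle
\]
vanishes on $\cE$. By (\ref{delay}), $T$ is supported on the corresponding generators. Let $\gamma$ be one with $\rho_i\neq0$.

Along the interior of $\gamma$, the cone $\partial J^+(p)$ is a smooth null hypersurface. If its shear vanished along all of $\gamma$, the optical equation would make the trace-free part of the tidal tensor vanish. The trace vanishes in vacuum, so this would contradict the hypothesis. Choose an interior point of $\gamma$ with nonzero shear. No other generator from $p$ passes through it. Take coordinates (\ref{coords}) centred there, with the cone given by $u=0$, with $\gamma$ given by $u=x=0$, and with $U^+\subset I^+(p)$. Lemma \ref{dual} applies, because $I^+(p)\cap I^-(\Sigma)\subset\cB^\circ$ and $J^+(\supp T)\subset J^+(p)$.

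By (\ref{delay}), in these coordinates
\[
\check T=T=\tau\,du\otimes du,\qquad \tau=|\det g|^{-1/2}\delta(u)\rho(x),
\]
where $\rho\neq0$ is supported at $x=0$. Thus $T$ is conormal to $\gamma$. From now on we identify conormal distributions with their formal symbols in $(s,\nu,\zeta)$. On symbols, $\partial_u,\partial_A,u,x^A$ act as $i\nu,\,i\zeta_A,\,i\partial_\nu,\,i\partial_{\zeta_A}$, and smooth coefficients act through their Taylor series in $(u,x)$. The symbol $\tau$ is a polynomial in $\zeta$, of degree $b$ say. Up to a constant, its top term is $\omega(s)\rho_b(\zeta)$, where $\omega>0$ and $\rho_b\neq0$ is a real homogeneous polynomial \emph{independent of $s$}.

Put $Q=g^{AB}(0,s,0)\zeta_A\zeta_B$. This is the inverse of the transverse metric of the cone, so it is positive definite. Nonzero shear means that $\partial_sQ$ is not proportional to $Q$. By (\ref{coords}) we have $P=-Q+P_2+P_1$, where $P_1$ is a first-order matrix operator and $P_2$ is the scalar operator
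\begin{equation}\label{P2}
P_2=-2\partial_u\partial_s+2g^{sA}\partial_s\partial_A+g^{ss}\partial_s^2+\big(g^{AB}-g^{AB}(0,s,0)\big)\partial_A\partial_B .
\end{equation}
The operator $Q^{-1}(P_2+P_1)$ lowers the degree in $(\nu,\zeta)$. So in the region $\zeta_1>0$ the first equation of (\ref{notail}) has the unique formal solution
\begin{equation}\label{neumann}
\psi=-\sum_{j\geq0}\big(Q^{-1}(P_2+P_1)\big)^jQ^{-1}T .
\end{equation}
Its homogeneous terms are rational functions. The idea is to compare the orders of their poles along the complex quadric $Q=0$.

For an integer $c$, let $\cF_c$ be the space of formal sums $\sum_{j\leq c/2}a_j$ such that $a_j$ is homogeneous of degree $j$ in $(\nu,\zeta)$ and $Q^{c-2j}a_j$ is a polynomial in $\nu,\zeta,\zeta_1^{-1}$, with coefficients smooth in $s$. Then $\cF_c\subset\cF_{c+1}$, and the basic operations shift the index $c$ as follows:
\[
\begin{array}{c|c|c|c|c|c}
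\partial_u,\ \partial_A&\partial_s&\text{smooth coefficient}&x^A&u,\ \zeta_1^{-1}&Q^{-1}\\ \hline
+2&+1&0&-1&-2&-3
\end{array}
\]
The last coefficient in (\ref{P2}) vanishes on $\gamma$. Hence $P_2$ shifts the index by at most $3$, while $P_1$ shifts it by at most $2$. Since $T\in\cF_{2b}$, equation (\ref{neumann}) gives $\psi\in\cF_{2b-3}$ and
\begin{equation}\label{scalar}
\psi\equiv\phi\,du\otimes du\pmod{\cF_{2b-4}},\qquad
\phi=-\sum_{j\geq0}(Q^{-1}P_2)^jQ^{-1}\tau .
\end{equation}

Next, $\DD_1$ is $i\zeta_1$ plus a smooth matrix. Inverting it by a Neumann series in the second equation of (\ref{notail}) gives $Z\in\cF_{2b-3-2r}$. Up to terms of first order,
\[
\dot R(\psi)_{u1u1}=\partial_u\partial_1\psi_{u1}-\tfrac12\partial_u^2\psi_{11}-\tfrac12\partial_1^2\psi_{uu},
\]
so by (\ref{scalar}) we have $\dot R(\psi)_{u1u1}\equiv\frac12\zeta_1^2\phi$ modulo $\cF_{2b}$. The third equation of (\ref{notail}) now yields
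\begin{equation}\label{drop}
\partial_\nu^r\phi\in\cF_{2b-4-2r}.
\end{equation}
Let $a(s,\zeta)$ be the term of degree $b-2-2r$ in $\partial_\nu^r\phi$, evaluated at $\nu=0$. By (\ref{drop}), $Q^{2r}a$ is a polynomial in $\zeta$ and $\zeta_1^{-1}$.

We can also compute $a$ directly. Give $\nu$ weight two and $\zeta$ weight one. The first term of (\ref{P2}), multiplied by $Q^{-1}$, preserves the weight, and all the others lower it. So the part of $\phi$ of top weight $b-2$ is a constant multiple of
\[
\sum_{j\geq0}(-2i\nu)^j\,(Q^{-1}\partial_s)^j\big(Q^{-1}\omega\rho_b\big).
\]
The term $\nu^ra$ has exactly this weight. Hence $a$ is a nonzero constant multiple of $(Q^{-1}\partial_s)^r(Q^{-1}\omega\rho_b)$. By induction on $r$, as polynomials in $\zeta$,
\[
Q^{2r+1}(Q^{-1}\partial_s)^r\big(Q^{-1}\omega\rho_b\big)\equiv(-1)^r(2r-1)!!\,(\partial_sQ)^r\,\omega\rho_b\pmod Q .
\]
Comparing the two descriptions of $a$, we find that for each $s$ near $0$ the form $Q$ divides $\zeta_1^e(\partial_sQ)^r\rho_b$, for some $e$.

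A definite quadratic form in $n\geq2$ variables is irreducible over $\mathbb R$, and $Q$ divides neither $\zeta_1$ nor $\partial_sQ$. So $Q(s,\cdot)$ divides $\rho_b$ for every $s$ near $0$. Because the shear is nonzero, infinitely many of these forms are pairwise non-proportional. A nonzero polynomial has only finitely many irreducible factors, so $\rho_b=0$. This is a contradiction.
\end{proof}

\section{Types of singularities}
It remains to arrange the hypothesis of Theorem \ref{complete}, which is the null generic condition of the singularity theorems, imposed along the generators. Larsson \cite{lar} proved that this condition is generic among all Lorentzian metrics, and raised the question for Ricci-flat ones. We need only the following case.

Fix $0<s_1<s_2<s_0$. Let $\alpha_i(y)$ be the tidal tensor of $\gamma_y$ at the point $q_i=\gamma_y(-s_i)$, parallel transported to $T_yS$. In vacuum it is trace-free. Thus $(\alpha_1,\alpha_2)$ is a section of a bundle over $S$ of rank $n(n+1)-2$, which exceeds $n$.

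\begin{lemma}\label{tidal}
Suppose that $D_0$ has no KIDs on $\Omega$. Then there are data in $\cV$, arbitrarily close to $D_0$, for which $(\alpha_1,\alpha_2)$ vanishes nowhere on $S$.
\end{lemma}
\begin{proof}
We claim that at each $y$ the linearization $h\mapsto(\delta_h\alpha_1(y),\delta_h\alpha_2(y))$ maps $\cE$ onto the fibre. Suppose that $c_1,c_2$ are symmetric and trace-free, and that $\langle T,h\rangle=\sum c_i^{AB}\delta_h\alpha_{i\,AB}(y)$ vanishes on $\cE$. Let $\ell=\dot\gamma_y$, and let $e_A$ be the parallel transport of an orthonormal basis of $T_yS$. Then
\[
\langle T,h\rangle=\sum_ic_i^{AB}\,\dot R(h)(e_A,\ell,e_B,\ell)\big|_{q_i}+\langle T',h\rangle .
\]
Here $T'$ accounts for the displacement of the geodesic and of the frame. It consists of integrals of the $1$-jet of $h$, with smooth weights, along the segments from the $q_i$ to $y$.

The point $q_i$ lies in the collar. Take coordinates (\ref{coords}) centred at $q_i$, with $\cH=\{u=0\}$ and $\partial_s=\ell$. Lemma \ref{dual} applies, because $J^+(\cH)\cap I^-(\Sigma)\subset\cB$. At covectors with $\eta_s\neq0$, the distribution $T'$ is microlocally classical conormal to the point $q_i$, with symbol of degree at most $0$. So $T$ has a principal symbol $T_2(\eta)$, quadratic in $\eta$, that comes from the curvature term alone.

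Let $\mathcal R(\eta)$ be the principal symbol of $\dot R$. By (\ref{notail}), $\psi$ has principal symbol $-\check T_2/|\eta|^2$, of degree $0$, and $Z$ has degree at most $-r$. The part of degree $2-r$ of the third equation is then
\[
\partial_\nu^r\big(\mathcal R(\eta)\check T_2(\eta)/|\eta|^2\big)=0 ,
\]
which is an identity of rational functions. By (\ref{coords}), $|\eta|^2$ equals $-2\nu\eta_s$ plus terms independent of $\nu$. The quotient can be polynomial in $\nu$ only if $\mathcal R(\eta)\check T_2(\eta)=0$ for all null $\eta$ with $\eta_s\neq0$.

Take the null covector with $\eta(\ell)=1$ and $\eta(e_A)=0$. For any symmetric $f$ we have $(\mathcal R(\eta)f)(e_A,\ell,e_B,\ell)=\frac12f_{AB}$. So $T_2(\eta)$ is a nonzero multiple of the trace-free tensor $c_i^{AB}e_A\otimes e_B$. By the same formula, the vanishing of $\mathcal R(\eta)\check T_2(\eta)$ gives $c_i=0$. This proves the claim.

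Since $S$ is compact, finitely many $h_j\in\cE$ give surjectivity at all $y$. Apply Lemma \ref{exact} to them, with $K$ containing all the points $q_2$. For almost every small $\mu$, the section $(\alpha_1,\alpha_2)$ of $g_\mu$ is transverse to the zero section. As the rank exceeds $\dim S$, it has no zeros.

Finally, $D_\mu\in\cV$ for small $\mu$, because the absence of KIDs is an open condition. Indeed, a KID is determined from its $1$-jet at one point by linear ordinary differential equations along curves. So normalized KIDs of a convergent sequence of data subconverge to a KID of the limit.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(i) Openness follows from Lemma \ref{open} and compactness. For density we work with a compact neighbourhood of $K$. This absorbs the diffeomorphisms near the identity that relate different realizations of a development. Starting from any data near $D_0$, we first perturb them as in Lemma \ref{tidal}. A non-normal point of the new horizon lies outside the collar. So each of its generators passes through both points $q_1,q_2$, and satisfies the hypothesis of Theorem \ref{complete}. Hence $\cE$ is complete at every non-normal point. Lemma \ref{trans} now provides variations $h_j$, and Lemma \ref{exact} integrates them to vacuum data $D_\mu$. For almost every small $\mu$, all horizon points in the compact set are normal. Both perturbations can be made arbitrarily small in $C^l$, for any $l$, which proves density.

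(ii) The set $\cV$ is a $G_\delta$ subset of a separable Fr\'echet space, so it is a second countable Baire space. Consider the triples $(D,y,s)$, with $s>0$, for which $\gamma_y(-s)$ exists in the maximal development of $D$. Every point of every $\cH_D$ arises from such a triple. By Cauchy stability, each triple has a neighbourhood on which $\gamma_y(-s)$ stays in a fixed compact set $K$ of a common realization. By (i), the data $D$ for which a triple in this neighbourhood gives a non-normal horizon point form a nowhere dense set. Countably many such neighbourhoods cover all triples, and (ii) follows.
\end{proof}

The generic types are therefore the $A_{k_1}\cdots A_{k_m}$ with all $k_i$ odd and $\sum k_i\leq d$. In the model (\ref{model}), the points of the same type as $p$ are those with all $a_{ij}=0$. So each type occupies a submanifold of dimension $d-\sum k_i$, which we call a stratum. For $d=4$, besides the smooth points $A_1$, we find:
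\begin{enumerate}
\item creases $A_1^2$, which form surfaces;
\item corners $A_1^3$ and swallowtail points $A_3$, which form curves;
\item isolated points of types $A_1^4$ and $A_3A_1$.
\end{enumerate}
This is the list of Siino and Koike \cite{sk}, now established for generic vacuum solutions. Of the caustics considered in \cite{cot}, only the swallowtail appears in it.

\section{The crease flow and its bifurcations}
The normal forms give a flow that moves the crease set in spacetime. Let $t$ be a smooth time function. Extending the terminology of \cite{gr}, we call $p\in\cH$ a \emph{pinch point} if $dt$ vanishes on the tangent space of the stratum through $p$. This includes all points of the zero-dimensional strata.

\begin{corollary}
Let $D$ belong to the residual set of Theorem \ref{main}. For a generic $t$, the pinch points form a closed discrete subset of $\cH_D$, and each is a nondegenerate critical point of $t$ on its stratum. Near the rest of $\cH_D$ there is a smooth vector field $X$, tangent to all strata, with $Xt=1$. If $\cH_D\cap\{t_1\leq t\leq t_2\}$ is compact and has no pinch point, the flow of $X$ carries the section at $t_1$ onto the section at $t_2$ and preserves the type of every point.
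\end{corollary}
\begin{proof}
In the coordinates of (\ref{model}) the strata are semialgebraic and finite in number. Their conormal bundles are then semialgebraic of dimension $d$, with frontiers of dimension less than $d$. By Thom's transversality theorem \cite{hi}, for generic $t$ the section $dt$ of $T^*M$ is transverse to the conormal bundles and misses their frontiers. Transversality makes the pinch points nondegenerate and isolated in their strata. Missing the frontiers prevents them from accumulating at other strata.

At any other point, some translation in the coordinates complementary to the $a_{ij}$ has nonzero derivative on $t$. It preserves (\ref{model}) and all its strata. Normalizing these local fields and patching them with a partition of unity gives $X$. The last statement follows by integrating $X$.
\end{proof}

Thus a generic vacuum horizon undergoes finitely many bifurcations in any compact region. For $d=4$ they are nondegenerate tangencies of a time slice with a crease, a corner line or a swallowtail line, and passages through the points $A_1^4$ and $A_3A_1$. These are the perestroikas whose local geometry is described in \cite{gr}.

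\section{Conclusion}
We have shown that the crease set of a generic vacuum horizon has only the normal forms (\ref{model}). The Einstein equations do restrict the perturbations of a front along shear-free rays. However, a first small vacuum perturbation produces tidal curvature on every generator, and after that no restriction on finite jets remains.

If no field equation is imposed, completeness follows at once from (\ref{delay}) for variations compactly supported near the collar. Lemmas \ref{open} and \ref{trans} then give the same classification for generic Lorentzian metrics, with no condition on Killing fields.

The vacuum result has several limits. Smoothness of the horizon at late times is assumed, as in \cite{sk,gr}. Data with a Killing field on $\Omega$ are not treated. Some hypothesis of this kind is needed for a general domain. For a round ball in flat $\mathbb R^3$, rigidity in the positive mass theorem forces all vacuum data with the same exterior to come from Minkowski space, and $\cH$ remains a light cone. We have not shown that each listed type is realized by some vacuum black hole. Finally, Theorem \ref{complete} holds in every dimension $d\geq4$, but for $d\geq8$ the count in Lemma \ref{trans} no longer excludes minima of corank two, which carry moduli.

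\end{document}
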